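# Tight Approximation Ratios for Distance-Constrained Vehicle Routing on Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

In distance-constrained vehicle routing on trees, we must cover the terminals of an edge-weighted rooted tree with as few tours from the root as possible, each of length at most $D$. The best known approximation ratios were $2$ in polynomial time and about $1.691$ in time polynomial in $n$ and $D$. We improve the first to $3/2+\varepsilon$ and the second to $1+\varepsilon$, for every fixed $\varepsilon>0$. Both ratios are optimal up to $\varepsilon$ unless P = NP. The algorithms are deterministic and never exceed the distance bound.

## 1. Introduction

An instance of *tree DVRP* consists of an $n$-vertex tree with nonnegative integer edge weights, a root $r$, a set $U$ of terminals, and a positive integer $D$. The goal is to visit all terminals with the minimum number, opt, of closed walks from $r$ of length at most $D$.

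**Previous results.** Sindelar, Sitaraman and Shenoy [12] gave a 3-approximation for the equivalent problem of virtual machine packing on trees. Nagarajan and Ravi [11] gave a polynomial-time 2-approximation and noted that a ratio below $3/2$ is NP-hard. That hardness uses weights written in binary.

Dufay, Mathieu and Zhou [4] obtained ratio $\alpha+\varepsilon$, where $\alpha\approx1.691$, in time polynomial in $n$ and $D$. They showed that $\alpha$ is tight for their algorithm and asked whether it can be beaten. To our knowledge, these are the best previous ratios. The approximation scheme of Becker and Paul [3] is bicriteria: it allows tours of length $(1+\varepsilon)D$.

**New results.** Let $0<\varepsilon\le 1/2$. In both theorems, $f(\varepsilon)=2^{O(\varepsilon^{-2}\log(1/\varepsilon))}$.

**Theorem 1.** *Tree DVRP has a deterministic $(1+\varepsilon)$-approximation algorithm with running time $n^{O(1/\varepsilon)}(2D)^{f(\varepsilon)}$.*

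**Theorem 2.** *Tree DVRP has a deterministic $(3/2+\varepsilon)$-approximation algorithm with running time $n^{f(\varepsilon)}\,\mathrm{poly}(\log D)$.*

Theorem 1 answers the question of [4] in the same running-time model, where the problem is still NP-hard. Theorem 2 beats $\alpha$ even with binary weights, and it matches the hardness bound. Neither guarantee has an additive term. Section 7 gives lower bounds and applications to bin packing.

**Approach.** The algorithm of [4] cuts the tree into clusters and solves them independently. We instead let a tour combine pieces from several clusters, and we use two nested clusterings.

- A *fine* cluster needs only a constant number of tours, so we can list the useful ways of cutting it into pieces.
- Within a *coarse* cluster, pieces become interchangeable according to one number, their size.

A configuration LP chooses the cuts and combines the pieces. Rounding it loses a small fraction of the tours, plus a constant number per coarse cluster. There are few coarse clusters, and Theorem 1 follows.

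With binary weights, the cuts of a fine cluster cannot be listed exactly. We show that a polynomial list suffices if each piece may be duplicated "half of the time". This raises the LP value by a factor of at most $3/2$ and gives Theorem 2.

**Borrowed ideas.** Clusters with two boundary vertices, and the bundling of small pieces, come from [3, 10]. Our sizes are unnormalized versions of the reduced lengths of [4]. Lemma 4 is the lower bound of [11], reproved here. We also use linear grouping [5], extreme-point rounding [8, 9] and farthest-first traversal [6].

## 2. Preliminaries

We assume that $U\neq\emptyset$ and that each terminal can be served on its own. By adding zero-weight edges and deleting branches without terminals, we may assume that each vertex has at most two children, that the terminals are exactly the leaves, and that $r\notin U$. This increases $n$ by at most a constant factor. A vertex counts as its own ancestor. We write $X+u$ for $X\cup\{u\}$ and $X-u$ for $X\setminus\{u\}$.

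Let $w(e)$ be **twice** the input weight of the edge $e$. For a vertex set $X$, let $T(X)$ be the set of edges on the paths from $r$ to $X$, and put $\ell(X)=w(T(X))$. The shortest closed walk from $r$ through $X$ has length $\ell(X)$.

We therefore call a set $S\subseteq U$ a *tour* if $\ell(S)\le D$. A *solution* is a family of tours covering $U$. Subsets of tours are tours, so a solution may be taken to be a partition.

The *size* of $S$ relative to a vertex $a$, called its *anchor*, is
$$s_a(S)=w\big(T(S)\setminus T(a)\big)=\ell(S+a)-\ell(a).$$
For arbitrary sets and anchors,
$$\ell(S_1\cup\dots\cup S_q)\le \ell(\{a_1,\dots,a_q\})+\sum_{j=1}^q s_{a_j}(S_j),\tag{1}$$
because every edge counted on the left is counted on the right.

**Lemma 3 (dynamic program).** *Let $W_1,\dots,W_k\subseteq W\subseteq U$, let $w_1,\dots,w_k$ be nonnegative integer edge weightings, and let $\Lambda\ge1$ be an integer. Consider the partitions $(S_1,\dots,S_k)$ of $W$ with $S_j\subseteq W_j$, allowing empty parts. We can list all vectors $(w_j(T(S_j)))_{j\le k}\in\{0,\dots,\Lambda\}^k$ that they attain, with one witness partition for each. The time is $(2\Lambda)^{O(k)}$ times a polynomial in the input length.*

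*Proof.* Consider an assignment of the terminals of $W$ in the subtree of $v$. Its state records, for each $j$, whether $S_j$ has a terminal in that subtree, and the $w_j$-weight of the part of $T(S_j)$ below $v$. Discard states with an entry above $\Lambda$. At most $(2\Lambda+2)^k$ states remain. The state at an internal vertex is determined by the states at its children. So we compute all attainable states bottom-up, with one witness each. ∎

## 3. Nested clusterings

### 3.1 Marks

Process the vertices bottom-up. At $v$, let $R_v$ be the set of terminals in the subtree of $v$ that have not yet been removed. If $\ell(R_v)>D$, *mark* $v$ and remove $R_v$. Let $M$ be the set of marked vertices. No leaf is marked.

For each $v\in M$ and each child of $v$, the terminals of $R_v$ in that child's subtree form a tour. So do the terminals that are never removed. We call these at most $2|M|+1$ tours the *greedy tours*. They cover $U$.

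**Lemma 4 ([11]).** $|M|<\mathrm{opt}\le2|M|+1$.

*Proof.* The upper bound was just shown. For $v\in M$, let $E_v=T(R_v)\setminus T(v)$. These edge sets are pairwise disjoint, because $v$ is the nearest marked vertex above each edge of $E_v$.

We show by induction on $m\ge1$ that if $M'\subseteq M$ has $m$ elements, then covering $\bigcup_{v\in M'}R_v$ takes more than $m$ tours. Take a cover by $N$ tours, each meeting this union. Then $N\ge m$, trivially for $m=1$ and by induction otherwise.

For an edge $e$, let $m_e$ be the number of $v\in M'$ with $e\in T(v)$. Let $\chi_e=1$ if $e\in\bigcup_{v\in M'}E_v$, and $\chi_e=0$ otherwise. At least $m_e+\chi_e$ tours use $e$:

- If $m_e=0$, this is clear.
- If $0<m_e<m$, apply the induction hypothesis to the vertices of $M'$ below $e$.
- If $m_e=m$, then $\chi_e=0$ and all $N$ tours use $e$.

Hence $ND\ge\sum_e w(e)(m_e+\chi_e)=\sum_{v\in M'}\ell(R_v)>mD$. ∎

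### 3.2 Clusters and ports

Let $Q$ be a vertex set that contains $r$ and is closed under lowest common ancestors (lca). Cut the tree at $Q$. That is, take the finest partition of the edges in which edges sharing an endpoint outside $Q$ lie in the same part. The parts are *clusters*, and the partition is a *clustering*.

A cluster $C$ is a subtree in which every vertex of $Q$ has degree one. Its top vertex $t(C)$ lies in $Q$, so $C$ has a single top edge. Thus there are at most $2|Q|$ clusters.

Besides $t(C)$, the cluster has at most one vertex of $Q$, since the lca of two such vertices would be a vertex of $Q$ with degree at least two in $C$. If this vertex exists, we call it $b(C)$.

A *port* is a pair $(C,a)$ with $a\in\{t(C),b(C)\}$. Let $U_C$ be the set of terminals whose parent edge is in $C$. A tour *meets* $C$ if it intersects $U_C$.

**Lemma 5 (anchoring).** *Suppose a tour $S$ meets exactly the clusters $C_1,\dots,C_q$, and let $S_j=S\cap U_{C_j}$. There are ports $(C_j,a_j)$ such that $T(a_j)\subseteq T(S)$ and (1) holds with equality.*

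*Proof.* Let $a_j=b(C_j)$ if this vertex exists and is an ancestor of a terminal of $S$. Otherwise let $a_j=t(C_j)$. Then $T(a_j)\subseteq T(S)$.

The sets $T(S_j)\setminus T(a_j)\subseteq C_j$ are pairwise disjoint. It remains to show that they avoid every $T(a_i)$. Suppose $T(a_i)$ contains an edge of $C_j$. The lowest such edge has its lower endpoint in $Q$, so that endpoint is $b(C_j)$. Hence $a_j=b(C_j)$ and $T(a_i)\cap C_j\subseteq T(a_j)$. ∎

### 3.3 The hierarchy

Fix an even integer $p\ge2$, later chosen to be $\Theta(1/\varepsilon)$. Put
$$h=p^2,\qquad \Gamma_i=p^{3i+1}\quad(0\le i\le h),\qquad L=2\Gamma_h.$$
Call the instance *small* if $|M|<\Gamma_h$. In that case $\mathrm{opt}\le L$. Small instances are handled directly in Section 5.3. Until then, assume that the instance is not small.

**Lemma 6.** *In polynomial time we can compute clusterings $\mathcal C_0,\dots,\mathcal C_h$, each refining the next, such that $|\mathcal C_i|\le10\,\mathrm{opt}/\Gamma_i$. For every $C\in\mathcal C_i$, at most $2\Gamma_i$ greedy tours meet $C$.*

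*Proof.* For each $i$, scan a fresh copy of the tree bottom-up. Whenever the remaining subtree of the current vertex contains at least $\Gamma_i$ marks, put that vertex in $Y_i$ and delete its subtree. Then $|Y_i|\le|M|/\Gamma_i$. Each component left by removing $Y_i$ from the tree has fewer than $\Gamma_i$ marks.

Let $Q_i$ consist of $r$ and the lca-closure of $Y_i\cup\dots\cup Y_h$. Let $\mathcal C_i$ be its clustering. The sets $Q_i$ are nested. Taking the lca-closure at most doubles the size of a set, so
$$|Q_i|\le1+4|M|/\Gamma_i\le5\,\mathrm{opt}/\Gamma_i.$$

Let $C\in\mathcal C_i$. Its vertices outside $Q_i$ are connected and avoid $Y_i$, so fewer than $\Gamma_i$ of them are marked. Terminals of $U_C$ whose nearest marked ancestor is one of these vertices lie in at most $2(\Gamma_i-1)$ greedy tours. The upward path from any other terminal of $U_C$ passes through the top edge of $C$ before it reaches a mark. All those terminals therefore lie in one greedy tour. ∎

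## 4. A structured near-optimal solution

**Lemma 7.** *There is a solution with at most $(1+42/p)\,\mathrm{opt}$ tours, each meeting at most $p$ clusters of $\mathcal C_0$.*

*Proof.* Take an optimal partition. Apply Lemma 5, with $\mathcal C_0$, to each of its tours $S$. This cuts $S$ into pieces, each with a port and a size. Let
$$\beta_S=D-\ell(\text{anchors of }S).$$
The sizes of the pieces of $S$ sum to at most $\beta_S$. For a port $\pi=(C,a)$, let $\rho_\pi=D-\ell(a)$. If $S$ uses $\pi$, then $\rho_\pi\ge\beta_S$.

By (1), a collection of pieces forms a tour in either of two cases:

- they lie at ports used by $S$ and have total size at most $\beta_S$;
- they lie at one port $\pi$ and have total size at most $\rho_\pi$.

If $\rho_\pi=0$, serve all pieces at $\pi$ with one new tour. Otherwise call a piece at $\pi$ *large* if its size is at least $\rho_\pi/p$. Greedily collect the other pieces at $\pi$ into *bundles* $G$ with total size $s(G)\in[\rho_\pi/p,\,2\rho_\pi/p)$. The remainder has total size below $\rho_\pi/p$, and one new tour serves it. So far we have added at most $2|\mathcal C_0|$ tours.

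Introduce a variable $z_{G,S}\ge0$ whenever $S$ uses the port of $G$, and require
$$\sum_S z_{G,S}=1\quad\text{for each }G,$$
$$\sum_G s(G)z_{G,S}\le\beta_S-(\text{total size of the large pieces of }S)\quad\text{for each }S.$$
This system is feasible: let $z_{G,S}$ be the fraction of $s(G)$ contributed by $S$. At an extreme point, the number of positive variables is at most the number of bundles plus opt. Thus all but at most opt bundles are assigned wholly to one tour.

Serve the exceptional bundles with new tours, port by port, with $p/2$ bundles per tour. This adds at most $2\,\mathrm{opt}/p+2|\mathcal C_0|$ tours.

Finally, replace each $S$ by its large pieces and the bundles wholly assigned to it. These objects have total size at most $\beta_S$, so they form a tour. Each has positive size at least $\beta_S/p$, so there are at most $p$ of them. Every added tour meets one cluster. The total number of tours is at most
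$$(1+2/p)\,\mathrm{opt}+4|\mathcal C_0|\le(1+42/p)\,\mathrm{opt}.\qquad∎$$

**Lemma 8 (structure).** *There are a level $i<h$ and a partition of $U$ into at most*
$$N^*:=(1+1/p)^2(1+42/p)\,\mathrm{opt}$$
*tours such that:*

1. *each tour meets at most $p$ clusters of $\mathcal C_i$, and these lie in distinct clusters of $\mathcal C_{i+1}$;*
2. *each cluster of $\mathcal C_i$ is met by at most $L$ tours.*

*Proof.* Start with the partition from Lemma 7, and let $N_1$ be its number of tours. Let $\nu_i(S)$ be the number of clusters of $\mathcal C_i$ that $S$ meets. Then $p\ge\nu_0(S)\ge\dots\ge\nu_h(S)\ge0$. By telescoping, some $i<h$ satisfies
$$\sum_S\big(\nu_i(S)-\nu_{i+1}(S)\big)\le pN_1/h=N_1/p.$$

Consider each tour $S$ and each $C\in\mathcal C_{i+1}$ that it meets. Among the nonempty sets $S\cap U_c$ with $c\in\mathcal C_i$ and $c\subseteq C$, keep one in $S$ and make each of the others a separate tour. This gives property 1 with $N_2\le(1+1/p)N_1$ tours.

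At most $pN_2/L$ clusters of $\mathcal C_i$ are now met by more than $L$ tours. For each such cluster $c$, remove $U_c$ from all tours. Partition $U_c$ into at most $2\Gamma_i\le L$ new tours, using Lemma 6. This preserves property 1 and gives property 2. It adds at most $2\Gamma_i\,pN_2/L\le N_2/p$ tours. ∎

## 5. The algorithms

### 5.1 A linear program

Fix a level $i<h$. Call the clusters of $\mathcal C_i$ *fine* and those of $\mathcal C_{i+1}$ *coarse*. Ignore fine clusters without terminals. **In this section, all ports belong to coarse clusters.**

Let $c$ be a fine cluster inside the coarse cluster $C$. A *piece* of $c$ is a nonempty set $S\subseteq U_c$ together with a port $\pi=(C,a)$ such that $\ell(S+a)\le D$. Its *type* is $(\pi,s_a(S))$. A *plan* for $c$ is a list of pieces covering $U_c$.

Suppose that for each fine cluster $c$ we have an explicit set $\mathcal P_c$ of plans, called its *catalog*. Consider only the types that occur in the catalogs. A *configuration* is a multiset of $q\le p$ types $((C_j,a_j),\sigma_j)$, called its *slots*, such that
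$$\ell(\{a_1,\dots,a_q\})+\sum_j\sigma_j\le D.$$
A piece *fits* a slot if it has the same port and no larger size. By (1), placing at most one fitting piece in each slot of a configuration produces a tour.

Write $K_\theta$ and $P_\theta$ for the multiplicity of type $\theta$ in a configuration $K$ and in a plan $P$. The linear program is
$$
\begin{aligned}
\text{minimize}\quad&\sum_Kx_K\\
\text{subject to}\quad&\sum_{P\in\mathcal P_c}y_{c,P}=1&&\text{for each fine cluster }c,\\
&\sum_KK_\theta\,x_K=\sum_{c}\sum_{P\in\mathcal P_c}P_\theta\,y_{c,P}&&\text{for each type }\theta,\\
&x,y\ge0.
\end{aligned}\tag{LP}
$$

### 5.2 Rounding

**Lemma 9.** *Given the catalogs and a feasible solution of (LP) of value $z$, we can compute in polynomial time a solution with at most $(1+1/p)z+120\,\mathrm{opt}/p$ tours.*

*Proof.* Define the *mass* of a type as $\mu_\theta=\sum_KK_\theta x_K$. Let $\mu_\pi$ be the total mass of the types at port $\pi$. Then $\sum_\pi\mu_\pi\le pz$.

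**Grouping.** Order the types at $\pi$ by size. If $\mu_\pi=0$, put them all in one *class*. Otherwise, for $j=1,\dots,p^2-1$, select the first type at which the cumulative mass reaches $j\mu_\pi/p^2$. Make each selected type a class, and make each maximal run of unselected types a class.

Each class at $\pi$ is then a single type or has mass at most $\mu_\pi/p^2$. There are at most $2p^2$ classes per port, so the total number of classes is
$$J\le4p^2|\mathcal C_{i+1}|.$$
For a class $\gamma$, define $\mu_\gamma$, $K_\gamma$ and $P_\gamma$ by summing over its types.

**Choosing plans.** Compute an extreme point of the system
$$y'\ge0,\qquad\sum_Py'_{c,P}=1\ \ \text{for all }c,\qquad\sum_{c,P}P_\gamma\,y'_{c,P}=\mu_\gamma\ \ \text{for all }\gamma.$$
The system is feasible because $y$ satisfies it. The number of positive variables is at most the number of fine clusters plus $J$. Hence all but at most $J$ fine clusters select a single plan. Serve each exceptional cluster with at most $2\Gamma_i$ greedy tours. The selected plans contain at most $\mu_\gamma$ pieces of each class $\gamma$.

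**Choosing configurations.** Compute an optimal extreme point of
$$\min\Big\{\sum_Kx'_K:\ x'\ge0,\ \ \sum_KK_\gamma\,x'_K=\mu_\gamma\text{ for all }\gamma\Big\}.$$
Its value is at most $z$, and it has at most $J$ positive variables. Take $\lceil x'_K\rceil$ copies of each $K$. These at most $z+J$ configurations contain at least $\mu_\gamma$ slots of each class $\gamma$.

**Matching pieces to slots.** Fix a type $(\pi,\sigma)$ in a class $\gamma$, and order the classes at $\pi$ by size. At this port:

- there are at most $\sum_{\gamma'\ge\gamma}\mu_{\gamma'}$ pieces of size at least $\sigma$;
- there are at least $\sum_{\gamma'>\gamma}\mu_{\gamma'}$ slots of size at least $\sigma$, and at least $\mu_\gamma$ more if $\gamma$ is a single type.

So these pieces outnumber these slots by at most $\mu_\pi/p^2$.

Consider the bipartite graph joining pieces at $\pi$ to the slots they fit. A set of pieces with smallest size $\sigma$ is adjacent to all slots of size at least $\sigma$. By the deficiency form of Hall's theorem, a maximum matching leaves at most $\mu_\pi/p^2$ pieces unmatched. Serve each unmatched piece with its own tour. Over all ports, this takes at most $z/p$ tours.

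The total number of tours is at most $(1+1/p)z+(1+2\Gamma_i)J$, and
$$(1+2\Gamma_i)J\le3\Gamma_i\cdot4p^2\cdot\frac{10\,\mathrm{opt}}{\Gamma_{i+1}}=\frac{120\,\mathrm{opt}}p.\qquad∎$$

### 5.3 Proofs of the theorems

On an instance that is not small, both algorithms try every level $i<h$. They build catalogs, solve (LP) if it is feasible, and apply Lemma 9. They return the best solution found. They differ only in their catalogs.

For the analysis, take the level and the solution from Lemma 8. Apply Lemma 5, with the coarse clustering, to each tour. By property 1, this cuts the tour into at most $p$ pieces, each within one fine cluster. We call them *reference pieces*. They have two properties:

- The types of the reference pieces of a tour satisfy the inequality that defines a configuration.
- The reference pieces in a fine cluster $c$ partition $U_c$ into at most $L$ parts.

We will show that (LP) has value at most $\kappa N^*$ at this level, with $\kappa=1$ for Theorem 1 and $\kappa=3/2$ for Theorem 2. The approximation ratio is then at most
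$$\kappa(1+1/p)^3(1+42/p)+120/p\le\kappa+\varepsilon$$
for a suitable $p=O(1/\varepsilon)$. Note that $L=2^{O(\varepsilon^{-2}\log(1/\varepsilon))}$.

**Proof of Theorem 1.** A small instance is solved exactly by Lemma 3, with $W=W_j=U$, $w_j=w$, $\Lambda=D$ and $k=1,\dots,L$.

Otherwise, consider each fine cluster $c$, each $k\le L$, and each sequence of $k$ ports $(C,a_j)$ of its coarse cluster. Run Lemma 3 with $W=W_j=U_c$ and $\Lambda=D$. Take $w_j$ to be zero on $T(a_j)$ and equal to $w$ elsewhere, so that $w_j(T(S))=s_{a_j}(S)$. Add to $\mathcal P_c$ every witness that forms a plan with these ports.

Then $\mathcal P_c$ contains a plan with exactly the same types as the reference pieces in $c$. Give that plan weight 1. For each tour of the structured solution, add weight 1 to its configuration. This is a feasible solution of (LP) of value at most $N^*$.

There are at most $2n(D+1)$ types, $(nD)^{O(p)}$ configurations and $n(2D)^{O(L)}$ plans. The running time is $n^{O(p)}(2D)^{O(L)}$. ∎

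For Theorem 2 we need the following lemma, proved in Section 6.

**Lemma 10 (two covers).** *Let $W\subseteq U$, let $a_1,\dots,a_k$ be vertices, and write $\ell_j(X)=\ell(X+a_j)$. In time $n^{O(k^3)}\mathrm{poly}(\log D)$ we can list $n^{O(k^3)}$ tuples*
$$(A_1,\dots,A_k;\ B_1,\dots,B_k;\ I),\qquad A_j,B_j\subseteq W,\quad I\subseteq\{1,\dots,k\},$$
*with the following properties.*

1. *In each tuple, all the $A_j$ together with $\{B_j:j\in I\}$ cover $W$. So do all the $A_j$ together with $\{B_j:j\notin I\}$.*
2. *For every partition $(S_1,\dots,S_k)$ of $W$ into nonempty parts, some tuple satisfies $\ell_j(A_j)\le\ell_j(S_j)$ and $\ell_j(B_j)\le\ell_j(S_j)$ for all $j$.*

**Proof of Theorem 2.** For a small instance, apply Lemma 10 with $W=U$, all $a_j=r$, and $k=1,\dots,L$. Return the smallest listed cover that consists of tours. For $k=\mathrm{opt}$, some tuple consists of tours, and one of its two covers has at most $3k/2$ sets.

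Otherwise, consider each fine cluster $c$, each $k\le L$, and each sequence of $k$ ports $(C,a_j)$ of its coarse cluster. Apply Lemma 10 with $W=U_c$. For every tuple in which all $\ell_j(A_j)$ and $\ell_j(B_j)$ are at most $D$, add its two covers to $\mathcal P_c$. Here $A_j$ and $B_j$ receive the port $(C,a_j)$, and empty sets are omitted. The LP has size $n^{O(pL^3)}$, which gives the running time.

To bound its value, take in each fine cluster the tuple that property 2 provides for the reference pieces. Give each of its two plans weight $1/2$. A reference piece $S_j$ is thereby replaced by $A_j$ with weight 1 and $B_j$ with weight $1/2$. Both have the port of $S_j$, and neither has larger size.

Now consider a tour of the structured solution. The types of the nonempty $A$-sets of its reference pieces form a configuration; add weight 1 to it. The types of the nonempty $B$-sets also form a configuration; add weight $1/2$ to it. All constraints of (LP) hold, and the value is at most $\frac32N^*$. ∎

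## 6. Proof of the two-covers lemma

The idea is to guess a large subset of each part exactly, and to assign the remaining terminals using rounded weights. Each part then cancels its rounding error by giving up a few small *packets* of terminals. A packet can go into either of two $B$-sets. We arrange that these pairs form a forest, and a 2-colouring of the forest gives the two covers.

### 6.1 Gaps and private paths

For a nonempty vertex set $X$, define the *gap*
$$g(u,X)=w\big(T(u)\setminus T(X)\big)=\min_{z\in X}g(u,z).$$
Here $g(u,z)$ is the weight of the path from $u$ up to $\mathrm{lca}(u,z)$. Write $g_j(u,X)=g(u,X+a_j)$.

For $u\in X$, the *private path* of $u$ in $X$ is $T(u)\setminus T(X-u)$. It consists of the edges below which $u$ is the only vertex of $X$. Private paths of distinct vertices are disjoint.

A *farthest-first step in $S$* adds to the current set $X$ a terminal $u\in S$ that maximizes $g(u,X)$.

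**Lemma 11.** *Start from a nonempty set $X_0$ and make farthest-first steps $X_t=X_{t-1}+u_t$ in $S$, for $t=1,\dots,m$. If every step has gap at least $\lambda>0$, then the private path of each $u_t$ in $X_m$ has weight at least $\lambda$.*

*Proof.* We need $g(u_t,x)\ge\lambda$ for all $x\in X_m-u_t$. This is immediate for $x\in X_{t-1}$. So let $x=u_s$ with $s>t$, and let $v=\mathrm{lca}(u_t,u_s)$.

If $v$ is an ancestor of a vertex of $X_{t-1}$, then $g(u_t,u_s)\ge g(u_t,X_{t-1})\ge\lambda$.

Otherwise, $g(u,X_{t-1})=g(u,v)+g(v,X_{t-1})$ holds for both $u=u_t$ and $u=u_s$. The choice of $u_t$ then gives
$$g(u_t,u_s)=g(u_t,v)\ge g(u_s,v)=g(u_s,u_t)\ge g(u_s,X_{s-1})\ge\lambda.\qquad∎$$

Fix a partition $(S_1,\dots,S_k)$ of $W$ into nonempty parts. The *owner* of $u\in S_i$ is the index $i$. We construct a tuple for this partition, and we show that it can be computed from a short description without knowing the partition.

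### 6.2 Cores

If $|S_j|\le25k$, let $Z_j=S_j$. Otherwise let $Z_j$ consist of $25k$ distinct terminals chosen by farthest-first steps in $S_j$, starting from $\{a_j\}$. Put
$$\tau_j=\max_{u\in S_j}g_j(u,Z_j).$$
Call $u\in W$ *near $j$* if $g_j(u,Z_j)\le\tau_j$. Every terminal is near its owner.

We claim that
$$\ell_j(Y)\le\ell_j(S_j)-20k\tau_j\qquad\text{whenever }Y\subseteq Z_j+a_j\text{ and }|Y|\le5k.\tag{2}$$
This is trivial if $\tau_j=0$. Otherwise $|Z_j|=25k$, and every step had gap at least $\tau_j$. So $T(Y+a_j)$ omits at least $20k$ private paths of $Z_j+a_j$. By Lemma 11, each has weight at least $\tau_j$.

Next we initialize sets $F_i\subseteq S_i$. For each $z\in\bigcup_j(Z_j+a_j)$, put into $F_i$ one terminal $y\in S_i$ for which $\mathrm{lca}(y,z)$ is lowest. Thus $|F_i|\le26k^2$ initially. Moreover,
$$g_i(u,F_i)\le\tau_j\qquad\text{whenever }u\in S_i\text{ is near }j.\tag{3}$$
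To see this, take $z\in Z_j+a_j$ with $g(u,z)\le\tau_j$. The terminal $y\in F_i$ chosen for $z$ satisfies $T(u)\cap T(z)\subseteq T(y)$, so $g(u,y)\le g(u,z)$. Inequality (3) remains true as $F_i$ grows.

### 6.3 Growing the known sets

We enlarge the sets $F_i$ one terminal at a time. An index $i$ may become *frozen*. It then receives a radius $\lambda_i$, and $F_i$ stops changing. Initially no index is frozen.

Given the current state, define the *scores* of $u\in W$ by
$$
\delta_j(u)=\begin{cases}
g_j(u,F_j)&\text{if $u$ is near $j$ and $j$ is not frozen},\\
0&\text{if $u$ is near $j$, $j$ is frozen, and }g_j(u,F_j)\le\lambda_j,\\
\infty&\text{otherwise.}
\end{cases}
$$
Consider the terminals whose minimum score is attained by exactly one index. Among them, take one whose minimum score is largest, breaking ties by a fixed order. This terminal and its minimizing index form the *prediction*, if such a terminal exists. The prediction can be computed without knowing the owners.

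Repeat the following. Let $\lambda=\max_{u\in W}\delta_{\mathrm{owner}(u)}(u)$, and stop if $\lambda=0$. Otherwise make one of two kinds of step.

- **Free step.** Suppose the prediction $(u,i)$ exists and $\delta_i(u)=\lambda$. The owner of $u$ has score at most $\lambda$, so by uniqueness the owner is $i$. Add $u$ to $F_i$.

- **Recorded step.** Otherwise choose a terminal $u$, with owner $i$, such that $\delta_i(u)=\lambda$. Some $j\ne i$ has $\delta_j(u)\le\lambda$. If not, $u$ would have a unique minimum score equal to $\lambda$; since no minimum score exceeds $\lambda$, the step would be free. Choose such a $j$ as the *witness*, and add $u$ to $F_i$.

If a recorded step is the sixth with the same owner $i$ and the same witness $j$, freeze $i$. Set $\lambda_i=\lambda$ and $\varphi(i)=j$. Call the terminals of these six steps the *special terminals* of $i$.

Once $i$ is frozen, every $u\in S_i$ has $\delta_i(u)=0$. Hence $\lambda$ is finite and never increases. Each step adds a new terminal to the set $F_i$ of an unfrozen index, and it is a farthest-first step in $S_i$ from $F_i+a_i$. The process therefore stops within $n$ steps. Set $\lambda_i=0$ for every index that is never frozen.

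From now on, $F_i$ denotes the final set. We have three properties.

**(P1)** $F_i\subseteq S_i$, and $g_i(u,F_i)\le\lambda_i$ for all $u\in S_i$. This follows from the freezing and stopping rules.

**(P2)** If $i$ is frozen, its special terminals are near both $i$ and $\varphi(i)$, because both scores were finite. Applying (3) to the last of them gives
$$0<\lambda_i\le\min(\tau_i,\tau_{\varphi(i)}).$$
By Lemma 11, each special terminal has a private path in $F_i+a_i$ of weight at least $\lambda_i$.

**(P3)** Suppose $\varphi(j)=i$ and $i$ was frozen before $j$. Then $\lambda_j\le\lambda_i$. The last special terminal $u$ of $j$ satisfies $g_i(u,F_i)\le\lambda_i$, because $\delta_i(u)$ was finite when $i$ was already frozen.

**Describing the run.** Each index owns at most $5(k-1)+1$ recorded steps, so there are at most $5k^2$ in total. The whole run can be replayed from the following *transcript*:

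- the sets $Z_j$, and a terminal attaining each $\tau_j$;
- the initial sets $F_i$;
- the total number of steps;
- the time, terminal, owner and witness of each recorded step.

Since $k\le n$, there are $n^{O(k^3)}$ possible transcripts.

### 6.4 An approximate partition

Apply Lemma 3 with $\Lambda=n^2+n$ and
$$W_i=\Big\{u\in W\setminus\bigcup_{j\ne i}F_j:\ g_i(u,F_i)\le\lambda_i\Big\}.$$
If $\lambda_i=0$, let $w_i\equiv0$. Otherwise let $w_i(e)=0$ on $T(F_i+a_i)$, and let $w_i(e)=\lceil n\,w(e)/\lambda_i\rceil$ elsewhere.

By (P1), we have $S_i\subseteq W_i$, and $T(S_i)\setminus T(F_i+a_i)$ has $w$-weight at most $n\lambda_i$. Hence $w_i(T(S_i))\le\Lambda$. So one of the listed witnesses $(S'_1,\dots,S'_k)$ has the same vector as $(S_1,\dots,S_k)$. It satisfies
$$F_i\subseteq S'_i,\qquad g_i(u,F_i)\le\lambda_i\ \text{ for all }u\in S'_i,\qquad\ell_i(S'_i)\le\ell_i(S_i)+\lambda_i.\tag{4}$$
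The first two statements follow from the definition of the sets $W_i$. For the third, if $\lambda_i>0$, rounding changes each of fewer than $n$ edge weights by less than $\lambda_i/n$. If $\lambda_i=0$, both sides equal $\ell_i(F_i)$.

### 6.5 Packets

Let $i$ be frozen, and let $u$ be one of its special terminals. Let $e_u$ be the top edge of the private path of $u$ in $F_i+a_i$. The only vertex of $F_i+a_i$ below $e_u$ is $u$.

The *branch* at an edge of $T(S'_i)$ consists of that edge and all edges of $T(S'_i)$ below it. By (P2), the branch at $e_u$ has weight at least $\lambda_i$. Within it, choose a lowest edge $e'_u$ whose branch has weight at least $\lambda_i$. The *packet* $X_u$ is the set of terminals of $S'_i$ below $e'_u$.

**(Q1)** *Removing any $m$ of the six packets from $S'_i$ lowers $\ell_i$ by at least $m\lambda_i$. Also, $X_u$ contains no vertex of $(F_i+a_i)-u$.*

The second statement holds by the choice of $e_u$. For the first, the branches at the six edges $e_u$ are pairwise disjoint and avoid $T(a_i)$. Removing $X_u$ removes the whole branch at $e'_u$.

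**(Q2)** $w\big(T(X_u)\setminus T(u)\big)\le3\lambda_i$.

To see this, pick $y\in X_u$. Since $y$ is below $e_u$, we have $g(y,u)=g_i(y,F_i)$, which is at most $\lambda_i$ by (4). The edges of $T(X_u)\setminus T(y)$ lie in the at most two branches immediately below $e'_u$. Each of these has weight less than $\lambda_i$.

### 6.6 Building the tuple

Form the digraph on $\{1,\dots,k\}$ with an arc $i\to\varphi(i)$ for every frozen $i$. It has no loops and all out-degrees are at most one, so its directed cycles are vertex-disjoint.

On each directed cycle, call the index that was frozen first the *leader*, and delete the cycle's arc into the leader. When out-degrees are at most one, every undirected cycle is a directed cycle. The remaining arcs therefore form a forest. Let $I$ be one colour class of a proper 2-colouring of this forest.

Start with $A_i=S'_i$ and $B_i=\emptyset$, and move packets as follows.

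1. Each frozen index $i$ that is not a leader removes from $A_i$ the packet of its last special terminal.
2. Let $i$ be a leader, let $j\to i$ be the deleted arc, and let $u$ be the last special terminal of $j$. By (P3), there is $z\in F_i+a_i$ with $g(u,z)\le\lambda_i$. Remove from $A_i$ the packets of five special terminals of $i$ other than $z$. Add to $A_i$ the packet $X_u$ that $j$ removed.
3. For each remaining arc $i\to\varphi(i)$, put all packets removed by $i$ into both $B_i$ and $B_{\varphi(i)}$.

**Coverage.** Every removed packet lies either in an $A$-set or in two $B$-sets of opposite colours. So property 1 of Lemma 10 holds.

**The sets $A_i$.** If $i$ is not frozen, then $\lambda_i=0$, and (4) gives $\ell_i(A_i)\le\ell_i(S_i)$. If $i$ is frozen and is not a leader, the same bound follows from (4) and (Q1).

Let $i$ be a leader, with $j,u,z$ as in step 2. By (Q1), $z$ remains in $A_i+a_i$ after the five removals. By (Q2) and (P3), adding $X_u$ then costs at most $g(u,z)+3\lambda_j\le4\lambda_i$. Therefore
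$$\ell_i(A_i)\le\ell_i(S_i)+\lambda_i-5\lambda_i+4\lambda_i=\ell_i(S_i).$$

**The sets $B_j$.** The set $B_j$ is a union of at most $5k$ packets $X_u$. Each comes from an index $i$ with $j\in\{i,\varphi(i)\}$. By (P2), $u$ is near $j$ and $\lambda_i\le\tau_j$.

Choose $z_u\in Z_j+a_j$ with $g(u,z_u)\le\tau_j$. By (Q2),
$$w\big(T(X_u)\setminus T(z_u)\big)\le4\tau_j.$$
Let $Y$ be the set of these vertices $z_u$. By (2),
$$\ell_j(B_j)\le\ell_j(Y)+5k\cdot4\tau_j\le\ell_j(S_j).$$
So the tuple satisfies property 2 for the fixed partition.

**The listing algorithm.** The construction of the tuple uses only the transcript and the witness $(S'_i)$. We enumerate all transcripts, replay each one, and run the construction for every witness listed in Section 6.4. We discard any run in which a step is undefined or the output violates property 1.

There are $n^{O(k^3)}$ transcripts and $n^{O(k)}$ witnesses for each. All arithmetic is on numbers with $O(\log(nD))$ bits. This proves Lemma 10 and completes the proof of Theorem 2. ∎

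## 7. Tightness and consequences

The following simple reductions show that an additive constant does not help in Theorem 2, and that the exponent in Theorem 1 must depend on $\varepsilon$.

**Proposition 12.**

1. *Unless P = NP, there are no constants $\varepsilon>0$ and $c$ for which a polynomial-time algorithm always returns at most $(3/2-\varepsilon)\,\mathrm{opt}+c$ tours.*
2. *Unless FPT = W[1], there is no $(1+\varepsilon)$-approximation scheme with running time $F(\varepsilon)(nD)^{O(1)}$ for a computable function $F$.*

*Proof.* (1) Take a PARTITION instance with sum $2H$ and all numbers at most $H$. Attach $N$ vertices to the root by edges of input weight $H+1$. Below each of them, attach one terminal per number, using that number as the edge weight. Let $D=2(2H+1)$.

No tour can enter two of the $N$ subtrees. So $\mathrm{opt}=2N$ for a yes-instance, and $\mathrm{opt}\ge3N$ otherwise. For $N>c/(2\varepsilon)$, the algorithm would distinguish the two cases.

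(2) Bin packing is tree DVRP on a star. Deciding whether items with unary sizes fit into $k$ bins is W[1]-hard with parameter $k$ [7]. Running the scheme with $\varepsilon=1/(k+1)$ would decide this. ∎

Theorems 1 and 2 also apply to the following problems.

- **Virtual machine packing on trees** [12], which is equivalent to tree DVRP [4].
- **Bin packing with class setup weights.** Each class present in a bin uses some extra capacity, and the number of bins is minimized. This is tree DVRP on a tree of depth two. Baldacci et al. [1] give a 2-approximation. Their result also allows setup costs in the objective, which we do not treat.
- **Bin packing with fragile objects.** The total weight in a bin may not exceed the smallest fragility in it. Bansal, Liu and Sankar [2] give a 2-approximation. To reduce it to tree DVRP, let $D$ be the largest fragility and take a path from the root. Attach an object of weight $\omega$ and fragility $\phi$ at $w$-depth $D-\phi$, by an edge of $w$-weight $\omega$. Then $\ell(S)\le D$ exactly when $S$ fits in one bin.

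We leave open whether ratio exactly $3/2$ is achievable in polynomial time, and whether the exponent $f(\varepsilon)$ can be made polynomial in $1/\varepsilon$.
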